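\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\coker}{coker}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Grassmannians of algebras]{Equivariant birational classification of the Grassmannians of an algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be an infinite field and $A$ a $K$-algebra of finite dimension $n$ whose semisimple quotient is separable (this is automatic if $K$ is perfect). Let $e$ be the gcd of the dimensions of the simple $A$-modules. We prove that the Grassmannians $\G(r,A)$ on which $\PGL_1(A)$ acts generically freely are classified, up to equivariant birational isomorphism, by their dimension and by $\gcd(r,e)$ (Theorem \ref{main}). In particular:\\
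i) Florence's reduction theorem for $\G(r,A)$ holds under generic freeness alone, and $\gcd(r,n)$ can be replaced in it by the optimal integer $\gcd(r,e)$.\\
ii) It holds for all separable algebras. These are good, as Florence expected, with the single exception of quaternion algebras.
\end{abstract}

\maketitle

{\bf Keywords.} Birational geometry, Grassmannians, finite-dimensional algebras, Brauer group.

\section*{Introduction}

Let $K$ be an infinite field and $A$ a $K$-algebra of finite dimension $n$. The group $\PGL_1(A)$ acts by left multiplication on the Grassmannian $\G(r,A)$ of $r$-dimensional subspaces of $A$. Florence \cite{F} proved that $\G(r,A)$ is equivariantly birational to the product of $\G(\gcd(r,n),A)$ and an affine space with trivial action, provided that $A$ is \emph{good}. This means that products of suitable subspaces of $A$ have the largest possible dimension (condition $(*)$), and that all the actions in question are generically free (condition $(**)$). He showed that \'etale algebras are good, and deduced birational product formulas for Severi--Brauer varieties. One of these is also the key step in Koll\'ar's proof of Amitsur's conjecture in degrees that are not prime powers \cite{Ko}. Three questions remain.

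\smallskip
i) Is every separable algebra good, as Florence expected?

ii) Is condition $(*)$ needed?

iii) Is $\gcd(r,n)$ the right integer?
\smallskip

We answer them for all algebras whose semisimple quotient is separable, hence for all algebras if $K$ is perfect. The answer to i) is yes, except for quaternion algebras (Proposition \ref{good}). The answer to ii) and iii) is no. Let $e$ be the gcd of the dimensions of the simple $A$-modules, and put $d=\gcd(r,e)$. Our main result, Theorem \ref{main}, says that
$$\G(r,A)\ \text{ is equivariantly birational to }\ \G(d,A)\times\A^q$$
\emph{if and only if} the action on $\G(r,A)$ is generically free. The one case to be set aside is that in which $d=2$ and $A$ is quadratic, for then the action on $\G(2,A)$ itself is not generically free. With no exception, two generically free Grassmannians of $A$ agree up to an affine factor exactly when they have the same $d$. Finite fields and inseparable semisimple quotients are not treated here.

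When $K$ is algebraically closed and $A$ is semisimple, the quotient $\G(r,A)/\PGL_1(A)$ is a moduli space of quiver representations, and $d$ is the integer that appears in Schofield's birational classification \cite{S}. For \'etale $A$, the rationality of this quotient is studied in \cite{F,FR,HTZ}. Our proof uses Florence's theorem, for the semisimple quotient of $A$. The radical is handled by a stepwise reduction in the spirit of the algorithms for matrix problems \cite{D}. The main point is a bound on the part of the quotient which this reduction does not split off as an affine space (Proposition \ref{core}).

Section 1 fixes notation. Section 2 answers i) and sets up the reduction. Section 3 proves the main theorem, and Section 4 gives some consequences.

\section{Notation, background}

The field $K$ is infinite. An \emph{algebra} is a finite-dimensional unital $K$-algebra whose quotient by the radical is separable. We fix one, $A$, with radical $J$, and write
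$$S=A/J=\prod_j A_j,\qquad A_j=M_{m_j}(D_j),$$
where the $D_j$ are division algebras. We choose a lifting $S\subset A$ and let $\varepsilon_j$ be the unit of $A_j$. Let $V_j$ be the simple $A_j$-module and $z_j$ the dimension of the centre of $D_j$. Put
$$\delta_j=\dim D_j,\qquad i_j=\dim V_j=m_j\delta_j,\qquad n=\dim A,\qquad s=\dim S,$$
$$\sigma=\sum i_j,\qquad z=\sum z_j,\qquad e=e(A)=\gcd(i_j),\qquad G=\PGL_1(A),\qquad H=\PGL_1(S).$$
Quaternion algebras may be split. We call $A$ \emph{quadratic} if every element of $A\otimes\overline K$ has degree at most $2$. For a $C$-bimodule $M$, put $M^C=\{m:\ cm=mc \text{ for all } c\in C\}$. This functor is exact if $C$ is separable.

Varieties are geometrically integral, and are freely replaced by dense invariant open subsets. Arrows between them are rational maps. Bundles on a $G$-variety are $\GL_1(A)$-equivariant, and their \emph{weight} is the character by which the scalars act. For a left module $V$ we have $\G(r,V)=\G(\dim V-r,V^*)$, where $V^*$ is a right module. Statements about left modules will be applied to right modules without comment.

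A generically free $G$-variety $X$ gives a $G$-torsor over $F=K(X)^G$, and hence a class $\beta_X\in\mathrm{Br}(F)$. We write $[X]$ for the \emph{marked field} $(F,\beta_X)$, and $\dim[X]$ for the transcendence degree of $F$. Thus $\dim[\G(r,A)]=(r-1)(n-r-1)$. We write $[X]\succeq[Y]$ if $[X]$ is isomorphic over $K$ to the extension of $[Y]$ by finitely many indeterminates. This makes sense even when $X$ and $Y$ are acted on by the groups of different algebras. The following facts are standard.

\smallskip
(P1) For generically free $G$-varieties, $[X]\succeq[Y]$ if and only if $X$ is equivariantly birational to some $Y\times\A^q$, with trivial action on $\A^q$. Indeed, $H^1(F,G)\to\mathrm{Br}(F)$ is injective, by Hilbert's Theorem 90 for the twists of $A$.

(P2) The index of $\beta_Y$ divides the rank of every bundle of weight $\pm1$ on $Y$. We have $[X]\succeq[Y]$ if $X\to Y$ is a $G$-equivariant affine bundle. The same holds if $X$ is the bundle of $k$-planes in a bundle of weight $\pm1$ and $\ind\beta_Y$ divides $k$, since a twisted Grassmannian with a rational point is rational.

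(P3) If $[X]\succeq[Y]$, $[X']\succeq[Y]$ and $\dim[X]\ge\dim[X']$, then $[X]\succeq[X']$.
\smallskip

A \emph{brick} is a representation of a quiver with only scalar endomorphisms. We use two theorems of Kac, over an algebraically closed field (\cite{Kac}; see also \cite[\S2]{S}). First, a general representation of given dimension vector is a direct sum of bricks. Second, suppose that the dimension vector has connected support, and that its symmetrized Euler product with every vertex is $\le0$, and $<0$ for some vertex. Then a general representation is a brick.

Finally, $A$ is \emph{good} \cite[D\'efinition 2.5]{F} if the following hold for all $0<u<n$.

\smallskip
$(*)$ There is a subspace $U\subset A$ of dimension $u$ with this property: for all $x,y\ge0$ with $n\ge xu+y$ and $n\ge yu+x$, there are subspaces $X\subset A^*$, $Y\subset A$ of dimensions $x,y$ such that $\langle YU,X\rangle=0$, $\dim YU=yu$ and $\dim UX=ux$.

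$(**)$ The action of $G$ on $\G(u,A)$ is generically free.
\smallskip

Florence's theorem \cite[Th\'eor\`eme 3.3]{F} states that $[\G(r,A)]\succeq[\G(\gcd(r,n),A)]$ for good $A$ and $0<r<n$.

\section{Some tools}

\begin{lem}\label{free}
Let $V=\bigoplus V_j^{k_j}$, let $0<r<\dim V$, and put $\rho=\min(r,\dim V-r)$. Suppose that $\rho k_j\ge2m_j$ for all $j$, and that either one of these inequalities is strict or $2\rho<\dim V$. Then $H$ acts generically freely on $\G(r,V)$.

The action of $H$ on $\G(r,S)$, for $0<r<s$, is generically free unless $r=2$ and $S$ is a quaternion algebra.
\end{lem}
\begin{proof}
By duality assume $r=\rho$. Let $b_j$ be the degree of $D_j$. Over $\overline K$, a map $K^\rho\to V$ is a representation of a quiver with one source, of dimension $\rho$, and with $z_j$ sinks of dimension $m_jb_j$ for each $j$, each receiving $k_jb_j$ arrows. Our hypotheses are those of Kac's second theorem.

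For $V=S$, the case $\rho=1$ is clear, and only $\rho=2$, $s=4$ remains. A general plane is a translate of $\langle1,x\rangle$. Its stabilizer is non-trivial exactly when $x$ has degree $2$, that is, when $S$ is a quaternion algebra.
\end{proof}

\begin{prop}\label{good}
Every separable algebra satisfies $(*)$. It is good unless it is a quaternion algebra.
\end{prop}
\begin{proof}
By Lemma \ref{free} it suffices to prove $(*)$. Identify $A^*$ with $A$ through the reduced trace form $\tau$. Call a product of two subspaces \emph{direct} if its dimension is the product of their dimensions. We look for triples with $\tau(XYU)=0$ and with $YU$, $UX$ direct.

The triples with $\tau(XYU)=0$ and $YU$ direct form a Grassmann bundle over an open subset of $\G(y,A)\times\G(u,A)$, and directness of $UX$ is an open condition. So it is enough to find, for each $(x,y,u)$, one triple over $\overline K$: a general $K$-point $U$ then works for all $(x,y)$. Assume $K=\overline K$ and, passing to $A^{op}$ if necessary, $x\le y$. We may assume $y\geq1$. Let $a$ be the largest size of a matrix factor of $A$.

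\emph{Suppose $y\ge a$.} We adapt the construction of \cite[Lemme 2.6]{F}. For general $\theta\in A$, right multiplication by $\theta$ is diagonalizable, with multiplicities at most $a$. Choose a polynomial $P$ of degree $y$ such that $P-\lambda$ has distinct roots for each eigenvalue $\lambda$. Let $g$ be a polynomial of degree $n$ whose roots are, for each $\lambda$, as many roots of $P-\lambda$ as the multiplicity of $\lambda$. Then $A$ with right multiplication by $\theta$ is isomorphic to $R=K[t]/(g)$ with multiplication by $P$. Identify $R^*$ with $R$ by taking the coefficient of $t^{n-1}$ in a product. Take $U=\langle1,\theta,\dots,\theta^{u-1}\rangle$, and let $Y$ and $X$ consist of the polynomials of degree $<y$ and $<x$ respectively. Then $YU$ is the space of polynomials of degree $<yu$. It is direct, and orthogonal to $X$ because $x+yu\le n$. The product $UX$ is direct because $x\le y$.

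\emph{Suppose $y<a$.} Since $U$ may be shrunk afterwards, we may increase $u$ to $\lfloor(n-x)/y\rfloor$. Then $u\ge a$, because $n\ge a^2$. We also have $n\ge xy+u$, because $(y-1)(u-x)\ge0$. The condition $\tau(XYU)=0$ is cyclically symmetric. So the first case, applied with $Y$ and then with $X$ in the role of $U$, gives a triple with $XY$ and $YU$ direct, and a triple with $XY$ and $UX$ direct. The variety of triples with $\tau(XYU)=0$ and $XY$ direct is irreducible, so the two open conditions hold simultaneously somewhere.
\end{proof}

The next lemma is a computation in the manner of \cite{M}.

\begin{lem}\label{weight}
Every representation of $\GL_1(A)$ of weight one has dimension divisible by $e$.
\end{lem}
\begin{proof}
The normal unipotent subgroup $1+J$ acts trivially on irreducible representations, so assume $A=S$. Fix a prime $p$. An extension of degree prime to $p$ keeps the dimensions of modules divisible by the $p$-part of $e$. We may therefore assume that the absolute Galois group of $K$ is a pro-$p$ group.

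Let $W$ be irreducible of weight one. The central torus acts on it through one Galois orbit of characters. Let $\chi=\sum k_\tau\tau$ be one of these, where $\tau$ runs over the homomorphisms from the centre of $S$ to $K^{sep}$. Let $K_1$ be its field of definition, and $W_\chi$ the weight space over $K_1$. Then $\dim W=[K_1:K]\dim W_\chi$. Since $\sum k_\tau=1$, some $\tau$ with $p\nmid k_\tau$ is defined over $K_1$. Let $B$ be the corresponding central simple factor of $S\otimes K_1$, and let $a$ be its degree.

Let $B'$ be the generic division algebra of degree $a$ over $K_1$. The class $\gamma$ of $B^{op}\otimes B'$ has index $a\ind B$, and comes from a $\PGL_1(B)$-torsor. Twisting $\End(W_\chi)$ by this torsor shows that $\ind(k_\tau\gamma)$ divides $\dim W_\chi$. Hence the $p$-part of $[K_1:K]\,a\ind B$ divides $\dim W$. This integer is the $K$-dimension of a simple $B$-module, and so is a multiple of $e$.
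\end{proof}

We now introduce the language of the reduction.

\begin{defi}
A $K$-rational $G$-variety $Y$ is \emph{admissible} if its stabilizers in $\GL_1(A)$ are the unit groups of a bundle of subalgebras $B\subset A\times Y$, with $C=B/\rad B$ separable. The generic fibre of the stack $[Y/\GL_1(A)]$ is then a gerbe over $K(Y)^G$. Its rigidification by $1+\rad B$ \cite[Theorem A.1]{AOV} is a gerbe with inertia $\GL_1(C)$. Together with $C$, we call it the \emph{shadow} of $Y$.

A \emph{step} $Y'\to Y$ is an equivariant torsor under a bundle $M$ of $B$-bimodules, on whose fibres the stabilizers act by $b\cdot y'=y'+\partial_{y'}(b)b^{-1}$. Here $\partial_{y'}\colon B\to M$ is a derivation, and $\partial_{y'+m}(b)=\partial_{y'}(b)+bm-mb$. The step is \emph{simple} if $M$ has no non-trivial equivariant sub-bimodule. A \emph{tower} is a composite of steps.
\end{defi}

If $C$ consists of the scalars, the shadow is a $\G_m$-gerbe, that is, a marked field, which we still denote by $[Y]$. The stabilizer algebra of $y'$ is $\ker\partial_{y'}$. A sub-bimodule $M_1\subset M$ factors a step as $Y'\to Y'/M_1\to Y$, so every tower can be refined into simple steps.

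For modules $V'\subset V$, the following maps are steps whenever they are defined:
$$\G(r,V)\to\G(r,V/V'),\qquad \G(r,V)\to\G(r-\dim V/V',V').$$
Their bimodules are $\Hom(E,V')$ and $\Hom(V/V',V'/E)$, where $E$ is the tautological bundle of the target. Indeed, the fibres are spaces of linear splittings $\varphi$ of an extension of $B$-modules, and $\partial_\varphi(b)=b\varphi-\varphi b$. Thus a composition series of $V$ makes $\G(r,V)$ a tower over some $\G(r_0,N)$, with $N$ simple and $0\le r_0<\dim N$.

By a \emph{bimodule} on a shadow we mean a bundle of $C$-bimodules on which the inertia acts by conjugation.

\begin{lem}\label{step}
The varieties $\G(r_0,N)$ are admissible. Let $Y$ be admissible and $Y'\to Y$ a simple step. Then $Y'$ is admissible, and one of the following holds.

a) $\partial(\rad B)=M$, and $Y'$ has the same shadow as $Y$.

b) $\partial(\rad B)=0$, and the shadow of $Y'$ is that of the total space of $M$ over the shadow of $Y$. If moreover $M^C\ne0$, then $M$ is a simple factor of $C$. The new shadow is then that of the affine bundle $\{\Trd=1\}\subset M$, extended by $\dim M^C$ indeterminates, which are affine functions on the fibres of the step.

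Every simple bimodule on a shadow is a summand of $C\otimes C$. After a purely transcendental extension of the base field, every simple bimodule is obtained from the original shadow by extension of scalars.
\end{lem}
\begin{proof}
The radical kills $M$ on both sides. So the restriction of $\partial$ to $\rad B$ is a bimodule map independent of $y'$, and is onto or zero. If it is onto, $1+\rad B$ is transitive on the fibres and $\ker\partial$ surjects onto $C$. This gives a).

If it is zero, the torsor descends to the shadow. Derivations of $C$ are inner, so the points fixed by the inertia form a non-empty affine space. This space descends to the base field, and so provides a section. A non-zero invariant of $M$ gives a non-zero map $C\to M$, which identifies $M$ with a simple factor of $C$. The map $x\mapsto(\Trd x,\,x/\Trd x)$ then gives the last assertion of b).

For admissibility, work over the separable closure of $K(Y')$. There the generic point of $M$ is a general representation of a quiver. Each of its indecomposable summands has a local endomorphism ring with purely inseparable residue field. It therefore stays indecomposable over the algebraic closure, and is a brick by Kac's first theorem. So the new algebra $C$ is separable. The same argument, applied to the $(M_{r_0}(K)\times S)$-bimodule $\Hom(K^{r_0},N)$, treats $\G(r_0,N)$.

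Finally, the bimodules on a shadow form a semisimple category generated by $C\otimes C$, as one checks after a finite separable extension neutralizing the gerbe. It is the category of modules over the separable algebra $\End(C\otimes C)$. A division algebra remains one under a purely transcendental extension, whence the last assertion.
\end{proof}

In particular, \emph{if $C$ consists of the scalars on $Y$, then $[X]\succeq[Y]$ for every tower $X$ over $Y$.}

\begin{defi}\label{model}
For a divisor $d$ of $e$, the \emph{model} $Z(S,d)$ is the following $H$-variety.

i) If $d=s$, so that $S=D$ is a division algebra, it is $\End_K(D)/D$, with the action by conjugation. Its dimension is $s(s-1)$.

ii) If $d=2$ and $S$ is a quaternion algebra, it is the total space of $S/B$ over $\G(2,S)$. Its dimension is $6$.

iii) Otherwise it is $\G(d,S)$.
\end{defi}

The models are generically free. In case i), write $D\otimes\overline K=M_b(\overline K)^z$. We get a quiver with $z$ vertices of dimension $b$, with $b^2$ arrows from each vertex to each other one and $b^2-1$ loops at each. Its general representation is a brick. In case ii), $B$ is generically a separable quadratic field, and its units act on $S/B$ through $x\mapsto x/\bar x$. Case iii) is Lemma \ref{free}. In all cases the index of the Brauer class divides $d$, by (P2).

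\begin{lem}\label{quat}
Let $Q$ be a quaternion algebra. Let $X$ be a generically free tower over a variety with the same shadow as the $\PGL_1(Q)$-variety $\G(2,Q)$. Then $[X]\succeq[Z(Q,2)]$.
\end{lem}
\begin{proof}
Here $C$ is a separable quadratic field, so the only simple bimodules are $C$ and $Q/C$. Since $X$ is generically free, a step of type b) with bimodule $Q/C$ occurs. The first such step produces an extension of $[Z(Q,2)]$ by indeterminates. All other steps add at most indeterminates.
\end{proof}

We next describe what happens to simple factors that act trivially on a base. Let $(F,\beta)$ be a marked field split by an extension which is unirational over $K$. Over such an extension $D_j$ remains a division algebra. So a bundle of right $D_j$-modules of weight one on the gerbe of $\beta$ has an integral rank over $D_j$. There is a unique simple such bundle $L$; let $k$ be its rank. Let $b$ be the remainder of $m_j$ modulo $k$. Define $P_j(F,\beta)$ by extending scalars to the function field of the variety of quotients of $L$ of rank $b$. This operation preserves $\succeq$. Given a factor $S_2$ of $S$ and an ordering of its simple factors, let $(F,\beta)^+$ denote the result of applying the corresponding $P_j$ in that order.

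\begin{lem}\label{absorb}
Write $S=S_1\times S_2$. Let $Y$ be a rational, generically free $\PGL_1(S_1)$-variety, and $W$ a non-zero bundle of weight one on $Y$.

i) Let $V'$ be an $A$-module and $X\to Y$ a step with bimodule $\Hom(W,V')$. If $G$ acts generically freely on $X$, then $[X]\succeq[Y]^+$ for some ordering.

ii) The total space $X'$ of $\Hom(W,S_2)$ is a generically free $H$-variety, and $[X']\succeq[Y]^+$ for every ordering.
\end{lem}
\begin{proof}
Refine into simple steps. We show that each shadow is the product of a $\G_m$-gerbe and the classifying stacks of groups $\GL_{b_j}(D_j)$, for $A_j\subset S_2$. Initially $b_j=m_j$.

The right action on all the bimodules is through the scalar factor of $C$. So a step of type b) either adds an indeterminate, or has bimodule $\Hom_{D_j}(L,D_j^{b_j})$, with $L$ simple of rank $k$. If $k\le b_j$, the general map is injective and its orbit is dense. Passing to its cokernel replaces $b_j$ by $b_j-k$ and leaves the $\G_m$-gerbe unchanged. If $k>b_j$, the general map is onto. Then $b_j$ becomes $0$, and the field is extended by the function field of the variety of quotients of $L$ of rank $b_j$.

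Extending the field replaces $k$ by a divisor, so $b_j\equiv m_j$ modulo the current $k$ at all times. Hence the step at which $b_j$ reaches $0$ applies exactly $P_j$. This proves i), for the order in which the $b_j$ vanish. For ii), add the bundles $\Hom(W,A_j)$ in the prescribed order. Each one brings $b_j$ to $0$, since the image of a general map $W\to A_j$ contains a unit.
\end{proof}

The next proposition is the main tool. Let $X=X_k\to\dots\to X_0=\G(r_0,N)$ be a tower of simple steps, with $N$ simple, with stabilizer algebras $B_h$ and with bimodules $M_1,\dots,M_k$. Let $M_0$ be the tangent bundle of $X_0$. A \emph{test bimodule} is a bundle $T$ of $B_0$-bimodules on $X_0$ with the following property. For each $h\ge1$, either $M_h$ is a commutative factor of $B_{h-1}/\rad B_{h-1}$, or $M_h$ or its dual is a composition factor of the pull-back of $T$. Let $C_0\subset B_0$ be a maximal semisimple subalgebra at a geometric generic point, and put
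$$\kappa=\dim M_0^{C_0}+\dim T-\dim T^{C_0}-z+1 .$$

\begin{prop}\label{core}
Suppose that $X$ is generically free. Let $d$ divide $e$ and $r_0$, and suppose that $\ind\beta_X$ divides $d$. If $\dim[X]\ge\kappa+\dim Z(S,d)$, then $[X]\succeq[Z(S,d)]$.
\end{prop}
\begin{proof}
\emph{Splitting off an affine factor.} Let $t$ be the list of indeterminates introduced in Lemma \ref{step} b). By induction, the shadow of $X_h$ is obtained from a gerbe over a subfield by adjoining the indeterminates introduced so far. Indeed, by the last assertion of that lemma, the bimodule of the next step is already defined over the subfield, and hence so is its outcome. Let $Y$ be the fibre of $t\colon X\to\A^q$ over a general $K$-point. Then $[X]\succeq[Y]$, and $Y$ is an iterated affine bundle over $X_0$.

In each step, $\partial(B\cap J)$ is $0$ or the whole bimodule. In the first case the affine bundle descends to the quotients by $1+J$. In the second case these quotients are equal. So $\overline Y=Y/(1+J)$ is an iterated $H$-equivariant affine bundle over $X_0$, and $[\overline Y]=[Y]$.

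\emph{The bound $\dim[Y]\le\kappa$.} Fix a geometric generic point of $X$, with field $\Omega$. It gives algebras $A_\Omega=B_{-1}\supset B_0\supset\dots\supset B_k=\Omega$ and maps $\partial_h\colon B_{h-1}\to M_h$ with kernel $B_h$, where $\partial_0$ is the infinitesimal action. By the Wedderburn--Malcev theorem, we can choose nested maximal semisimple subalgebras $C_h\subset B_h$. Let $\mathfrak z$ be the centre of $C_{-1}$, and put $\zeta_h=\dim(\mathfrak z\cap C_h)$. Thus $\zeta_{-1}=z$ and $\zeta_k=1$.

At stage $h$, the transcendence degree of the invariant field grows by $\dim\coker\partial_h$. The rank of $\partial_h$ is maximal at the generic point, so its first-order variations map its kernel into its image. In other words, $bm-mb\in\mathrm{im}\,\partial_h$ for all $b\in B_h$ and $m\in M_h$. For $h=0$, apply this argument to $\Hom(K^{r_0},N)$, which gives the same kernel and cokernel. It follows that $M_h^{C_h}\to\coker\partial_h$ is onto. Its kernel contains $\partial_h(\mathfrak z\cap C_{h-1})$. We have $\mathfrak z\cap C_{h-1}\cap B_h=\mathfrak z\cap C_h$, by maximality of $C_h$. Therefore
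$$\dim\coker\partial_h\le\dim M_h^{C_h}-(\zeta_{h-1}-\zeta_h).$$

Let $h\ge1$. If the step is of type a), or if $M_h$ is a commutative factor, then $C_h=C_{h-1}$ and the step contributes nothing to $\dim[Y]$. Otherwise it contributes $\dim\coker\partial_h-\dim M_h^{C_{h-1}}$. Moreover $M_h$ or its dual is then a direct summand of the $C_{h-1}$-bimodule $T$. A bimodule over a separable algebra and its dual have invariants of the same dimension, so
$$\dim M_h^{C_h}-\dim M_h^{C_{h-1}}\le\dim T^{C_h}-\dim T^{C_{h-1}}.$$
Summing over $h$ gives $\dim[Y]\le\kappa$.

\emph{Comparison.} Put $Z=Z(S,d)$. The indices of $\beta_Y$ and $\beta_Z$ divide $d$, and $d$ divides $r_0$. By (P2), the two projections give $[\overline Y\times Z]\succeq[Y]$ and $[\overline Y\times Z]\succeq[Z]$. Since $\dim[\overline Y\times Z]=\dim[Y]+\dim Z\le\dim[X]$, (P3) gives $[X]\succeq[\overline Y\times Z]\succeq[Z]$.
\end{proof}

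\section{The main theorem}

We begin with separable algebras.

\begin{prop}\label{sep}
Let $0<r<s$, and exclude the case where $r=2$ and $S$ is a quaternion algebra. Then $[\G(r,S)]\succeq[\G(\gcd(r,e),S)]$.
\end{prop}
\begin{proof}
If $S$ is a quaternion algebra and $r=1$ or $3$, both varieties have a dense orbit isomorphic to $H$. Otherwise $S$ is good, by Proposition \ref{good}. We use induction on $r$ and, for fixed $r$, on $s$. By Florence's theorem we may assume $r\mid s$. We may also assume $r\nmid e$. It suffices to find a proper divisor $r_1$ of $r$, divisible by $\gcd(r,e)$, with $[\G(r,S)]\succeq[\G(r_1,S)]$.

Suppose first that $S$ has a proper factor $S_1$ with $r<\dim S_1$ and $r\nmid e(S_1)$. Put $r_1=\gcd(r,e(S_1))$. The quaternion exception does not arise for $(S_1,r)$ or $(S_1,r_1)$. By induction and Lemma \ref{absorb} ii), both $[\G(r,S)]$ and $[\G(r_1,S)]$ are $\succeq[\G(r_1,S_1)]^+$. We conclude by (P3).

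Suppose now that there is no such factor. Choose $j$ with $r\nmid i_j$, and write $i,m,N$ for $i_j,m_j,V_j$. Either $S=A_j$, or $\dim A_j\le r$. In the latter case the complementary factor $S'$ has dimension at least $r$. This dimension is divisible by $r$, by our assumption, so $\dim A_j=r$. In both cases $r\mid mi$. Since $m\mid i$ and $r\nmid i$, we get $m\ge2$, and $r$ is divisible by the square of a prime. So $r\ge4$.

Put $r_1=\gcd(r,i)$ and $Y=\G(r,S/N)$. Suppose that $Y$ is generically free. Then $\G(r,S)$ is a vector bundle of rank $ri$ over $Y$. Let $Y'$ be the variety of pairs $(E_1,E)\in\G(r_1,S)\times Y$ such that $E$ contains the image of $E_1$. By (P2), $[Y']\succeq[\G(r_1,S)]$ and $[Y']\succeq[Y]$. The second extension has transcendence degree $r_1(r-r_1)+r_1i\le ri$. So $[\G(r,S)]\succeq[Y']$, as required.

We check generic freeness by Lemma \ref{free}. Put $c'=s-i-r$, and note that $c'\ne r$ because $r\nmid i$. It is enough that $c'\ge4$, or that $c'\geq3$ and $m\ge3$.

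If $\dim A_j=r$, then $c'=(m-1)i+s-2r$. This is at least $4$ unless $m=i=2$ and $s=8$.

If $S=A_j$, then $c'\ge(m/2-1)i$. This suffices for $m\ge4$. It also suffices for $m=3$, since $4\le r\le s/2$ and $r\mid s$ then force $i\ge6$. For $m=2$, we have $4\mid r$ and $s=kr$ with $k\ge3$ odd. So $c'=r(k-2)/2\ge4$ unless $r=4$ and $k=3$.

Two cases remain, both with $r=4$ and $r_1=2$.

\emph{$S=M_2(K)\times S'$, with $\dim S'=4$.} The varieties $\G(4,S)$ and $\G(2,S)$ are towers over $\G(4,S'\oplus N)$ and $\G(2,S'\oplus N)$. These are vector bundles over $\G(2,S')$, with fibres $\Hom(N,S'/E)$ and $\Hom(E,N)$. On each fibre $\GL(N)$ has a dense free orbit. So both have the shadow of the $\PGL_1(S')$-variety $\G(2,S')$. If $S'$ is \'etale, this shadow is a marked field. Otherwise Lemma \ref{quat} applies. In both cases we conclude by (P3).

\emph{$S=M_2(L)$, with $L$ a cubic field.} The varieties $\G(4,N)$ and $\G(2,N)$ have dense orbits with stabilizer $\PGL_2$, through $K^2\otimes L_0$ for a subspace $L_0\subset L$ of dimension $2$ or $1$. Hence $[\G(4,S)]=[M_2(K)^6]$ and $[\G(2,S)]=[M_2(K)^3]$, with $\PGL_2$ acting by conjugation. Apply (P2).
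\end{proof}

Subspaces of small codimension will be controlled by the socle $I$ of the left module $A$, which is a two-sided ideal. Let $k_l$ be the multiplicity of $V_l$ in $I$. Call the index $l$ \emph{full} if $k_l\ge m_l$, and put $f=\sum_{l\text{ full}}k_li_l$. Write $j\to l$ if $\varepsilon_lI\varepsilon_j\ne0$. Every $j$ has such an $l$. Let $\mathcal F$ be the set of $j$ such that $j\to l$ for some full $l$.

\begin{lem}\label{socle}
i) If $j\to l$, then $\dim\varepsilon_lI\varepsilon_j\ge\max(m_li_j,m_ji_l)$. In particular $\sum_{j\in\mathcal F}i_j\le f$.

ii) Every index $j$ with $i_j$ maximal lies in $\mathcal F$. If $S$ is simple, then $f\ge s$.

iii) If some index is not in $\mathcal F$, there are $j\to l\to p$ with $j\notin\mathcal F$, $l$ not full and $p$ full. They satisfy $i_j<i_l$ and $k_p\ge m_l\ge2$.

iv) $\sum_{j\notin\mathcal F}i_j\le(s-\sigma)/2$.
\end{lem}
\begin{proof}
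The matrix units of $A_l$ split $\varepsilon_lI\varepsilon_j$ into $m_l$ isomorphic right $A_j$-modules, and symmetrically. This gives i). If $l$ is not full, it follows that
$$\sum_{j\to l}i_j\le k_l\delta_l\le(m_l-1)\delta_l<i_l .$$
This gives ii). It also gives iii): take $j\notin\mathcal F$ with $i_j$ maximal among such indices. Finally $(m_l-1)\delta_l\le(m_l-1)i_l/2$, and $\sum_l(m_l-1)i_l=s-\sigma$. This gives iv).
\end{proof}

\begin{prop}\label{normal}
Suppose that $X=\G(r,A)$ is generically free, with $0<r<n$, and put $d=\gcd(r,e)$. Then $[X]\succeq[Z(S,d)]$, except possibly when $d=s$ and $n=2s$.
\end{prop}
\begin{proof}
Put $c=n-r$ and $Z=Z(S,d)$. The integers $r,c,n,s,\sigma$ are multiples of $d$, and $\ind\beta_X$ divides $d$.

If $r<s$, then $X$ is a tower over $\G(r,S)$. If $S$ is a division algebra and $s\nmid r$, then $X$ is a tower over $\G(r_0,S)$, where $r_0$ is the remainder of $r$ modulo $s$. In both situations Proposition \ref{sep} or Lemma \ref{quat} applies. So we assume from now on that $r\ge s$, that is, $\dim J\ge c$, and that $s\mid r$ if $S$ is a division algebra. There are three cases.

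\medskip
\emph{Case 1: $c<\min(f,s)$.} View $X$ as $\G(c,A^*)$. Let $S_1$ be the product of the full factors, $s_1$ its dimension, and $S_2$ the complementary factor. Dual to the full part of $I$, the module $A^*$ has a semisimple quotient $V_F$ of dimension $f$ which contains $S_1^*$. If $S$ is a quaternion algebra and $c=2$, then $X$ is a tower over $\G(2,S^*)=\G(2,S)$, and Lemma \ref{quat} applies. Exclude this case.

We shall find a quotient $V$ of $V_F$ such that $\G(c,V)$ is generically free for $\PGL_1(S_1)$, and a rational $\PGL_1(S_1)$-variety $Y$ with $[\G(c,V)]\succeq[Y]$. The variety $Y$ will carry a bundle $W$ of rank $c_1<s$, with $\gcd(c_1,e)=d$. The total space $X'$ of $\Hom(W,S_2^*)$ over $Y$ will be birationally a vector bundle over $\G(c_1,S^*)$, with $\dim[X']\le\dim[X]$. Given these, Lemma \ref{absorb} shows that $[X]$ and $[X']$ are both $\succeq[Y]^+$, for the same ordering. By (P3) and Proposition \ref{sep},
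$$[X]\succeq[X']\succeq[\G(c_1,S^*)]=[\G(s-c_1,S)]\succeq[Z].$$
When $c_1=c$, the dimension condition says that the vector bundle has rank at most $(c-1)\dim J$.

a) Suppose that $c<s_1$, and that we do not have $c=2$ with $S_1$ a quaternion algebra. Take $V=S_1^*$ and $Y=\G(c,V)$, with $W$ tautological. The rank is $0$.

b) Suppose that $c=2$ and $S_1$ is a quaternion algebra, say of index $1$ in our numbering. We claim that $f>4$. Suppose $f=4$. An index $j$ with $i_j$ maximal lies in $\mathcal F$, so $4\ge m_1i_j\ge m_1i_1=4$. Hence $i_1$ is maximal, and $\mathcal F=\{1\}$ by Lemma \ref{socle} i) and ii). Part iii) then forces $S=S_1$, which was excluded.

So we may take $V=S_1^*\oplus V_1^*$. By Lemma \ref{free}, $\G(2,V)$ is generically free. By Lemma \ref{quat} we may take $Y=Z(S_1,2)$, with $W$ the tautological bundle of $\G(2,S_1^*)$. The rank is $2\le\dim J$.

c) Suppose that $c\ge s_1$. Add simple summands of $V_F$ to $S_1^*$ one at a time, until the result $V=S_1^*\oplus V'$ has dimension $>c$. Then $\G(c,V)$ is generically free. This follows from Lemma \ref{free}, or is clear when $\min(c,\dim V-c)=1$. The last summand added has dimension at most $s_1$, so $\dim V'\le c$.

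If $\dim V'<c$, take $Y=\G(c,V)$ with $W$ tautological. The rank is $c\dim V'\le(c-1)\dim J$.

If $\dim V'=c$, then $S_1=D$ is a division algebra, of dimension $\delta$ say. We have $c=k\delta$, and $V=N^{k+1}$ with $N=D^*$. So $\G(c,V)$ is birational to $\End_K(N)^k$. Take $Y=\End_K(N)/D$, which is generically free as in Definition \ref{model} i). Take $W=N$, so that $c_1=\delta$. Then $X'=Y\times\Hom(N,S_2^*)$ is birationally a vector bundle of rank $\delta(\delta-1)$ over $\G(\delta,S^*)$, and
$$\dim[X']=(\delta-1)(s-1)\le(c-1)(r-1)=\dim[X].$$

\medskip
Outside Case 1 we have $c\ge f$ or $c\ge s$. If $S$ is simple, this gives $c\ge s$, by Lemma \ref{socle} ii). So one of the next two cases applies. In both we use Proposition \ref{core}. Put $y=s-\sigma=\sum(m_j-1)i_j$.

\medskip
\emph{Case 2: $c\ge\sigma$.} A composition series of $A$ through $J$ makes $X$ a tower over $\G(r_0,N)$, with $d\mid r_0$ and $r\ge s+r_0$. We have $\dim M_0\le r_0(\sigma-1)$. Put
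$$T=\bigoplus_{j<l}\Hom(V_j,V_l)\oplus\bigoplus_jT_j,$$
where $T_j=\End_K(V_j)/D_j$ if $m_j=1$, and $T_j=\End_K(V_j)$ otherwise.

This is a test bimodule. Indeed, each $M_h$ is a composition factor of some $\Hom(V_j,V_l)$, and exchanging $j$ and $l$ dualizes it. Consider the omitted bimodule $D_j$, for $m_j=1$. If $D_j$ is commutative, it yields only commutative factors. If not, it also occurs in $T_j$, because $\dim T_j^S=\delta_j-z_j>0$.

Put $\Pi=\sum_{j<l}i_ji_l$ and $\eta=\sum_{m_j\ge2}(2i_j-\delta_j-z_j)$. Since $T^{C_0}\supset T^S$, we find
$$\kappa\le r_0(\sigma-1)+(\sigma-1)^2-\Pi+\eta,\qquad \dim[X]\ge(c-1)(s-1)+r_0(\sigma-1).$$

Suppose that $S$ is not simple. Then $d\le i_j\le\sigma-d$ for all $j$. Hence $\Pi\ge d(\sigma-d)$ and
$$\eta\le\sum_{m_j\ge2}2(i_j-1)\le(\sigma-d-1)y .$$
Since $\dim Z=d(\sigma-d)+dy$, we get $\kappa+\dim Z\le r_0(\sigma-1)+(\sigma-1)(s-1)\le\dim[X]$.

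Suppose that $S$ is simple but not a division algebra. Then $c\ge s\ge4$ and $d\le\sigma\le s/2$. We have $\kappa\le r_0(\sigma-1)+\sigma^2-1$, so it suffices to show that $\sigma^2-1+\dim Z\le(s-1)^2$. If $Z=\G(d,S)$, the left side is at most $\sigma s-1\le s^2/2-1$, which suffices. Otherwise $S=M_2(K)$, and the inequality reads $3+6\le9$.

Suppose that $S$ is a division algebra. Then $d=s$, $r_0=0$ and $\kappa+\dim Z\le(s-1)(2s-1)$. This is at most $(r-1)(c-1)$ unless $r=c=s$, which is the excluded case.

\medskip
\emph{Case 3: $f\le c<\sigma$.} By Lemma \ref{socle} i), some index is not in $\mathcal F$. Let $j\to l\to p$ be as in part iii). Then $S$ is not simple, $Z=\G(d,S)$, $z\ge2$ and $c\ge f\ge i_l\ge2d$. Put $w=\sigma-c$. By parts i) and iv), $d\le w\le y/2$.

Take a composition series of $A^*$ whose first quotients make up the dual $V_F$ of the full part of $I$. It makes $X=\G(c,A^*)$ a tower over $\G(r_0,N)$, with $d\mid r_0$. The factors that precede $N$ have total dimension $c-r_0$ and include those of $V_F$. Let $U_1$ be the sum of the distinct modules among them. Let $W_0$ be the tautological bundle of $\G(r_0,N)$, and $U$ the sum of all the simple right modules. Then $T=\Hom(U_1\oplus W_0,U)$ is a test bimodule.

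Since $k_p\ge2$, we have $\dim U_1+r_0\le c-d$. The space $T^{C_0}$ contains the direct sum of $\Hom_S(U_1,U)\ne0$ and of $\Hom(W_0,N)^{C_0}$, and the latter surjects onto $M_0^{C_0}$. So $\kappa\le(c-d)\sigma-z$. Therefore $\dim[X]-\kappa-\dim Z$ is at least
$$\Delta=(c-1)(r-s)+(c-1-d)y-w-2c+1+d^2+z .$$
We show that $\Delta\ge0$. If $d\ge2$, the inequalities $y\ge2w$, $w\ge d$, $c\ge2d$ and $z\geq2$ give $\Delta\ge3d^2-7d+3>0$.

Let $d=1$. If $c\ge3$ and $y\ge3$, then $\Delta\ge(c-2)y-\lfloor y/2\rfloor-2c+4\ge0$. If $c=2$, then all the simple modules have dimension at most $2$, and exactly one has dimension $2$, by Lemma \ref{socle} i) and ii). So $y=2$.

It remains to treat $y=2$. Then $w=1$, $A_l=M_2(K)$, $A_j=K$, and $\Delta=(c-1)(r-s)+z-3$. We are done unless $z=2$. In that case $S=K\times M_2(K)$, $p=j$ and $c=2$. The blocks $\varepsilon_lI\varepsilon_j$ and $\varepsilon_jI\varepsilon_l$ lie in $J$, and each has dimension at least $2$. Hence $r-s=\dim J-c\ge2$ and $\Delta>0$.
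\end{proof}

\begin{lem}\label{small}
Let $d<n$ be a divisor of $e$. The action of $G$ on $\G(d,A)$ is generically free, unless $d=2$ and $A$ is quadratic, in which case it is not.
\end{lem}
\begin{proof}
A general subspace $E$ contains a unit. After a translation it contains $1$, and hence contains its stabilizer algebra $B$. This settles $d=1$ and $d=2$. Let $d\ge3$. Since $d\le s$, we have $E\cap J=0$, so $B$ embeds in $S$. If $d<s$, Lemma \ref{free} concludes.

Otherwise $S=D$ is a division algebra and $J\ne0$. We may assume $J^2=0$. Then $E$ is the graph of a general element of $\Hom(D,J)$, and the image of $B$ centralizes its class in $\Hom(D,J)/J$. Write $D\otimes\overline K=M_b(\overline K)^z$ and $k=\dim_DJ$. The bimodule $\Hom(D,J)/J$ gives a quiver with $z$ vertices of dimension $b$. It has $kb^2-\mu_{\alpha\beta}$ arrows from $\beta$ to $\alpha$, where the $\mu_{\alpha\beta}$ are the multiplicities in $J$, so that $\sum_\beta\mu_{\alpha\beta}=k$. If $b>1$, there are at least three arrows for each pair $(\alpha,\beta)$. If $b=1$, then $z\ge3$, and the underlying graph contains a complete graph minus a matching, so it is connected. In both cases the general representation is a brick.
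\end{proof}

\begin{thm}\label{main}
Let $K$ be an infinite field and $A$ a $K$-algebra of finite dimension $n$ whose semisimple quotient is separable. Let $e$ be the gcd of the dimensions of the simple $A$-modules. Let $0<r<n$ and $d=\gcd(r,e)$. All birational maps below are $\PGL_1(A)$-equivariant, and the action on affine spaces is trivial.

i) Exclude the case where $d=2$ and $A$ is quadratic. Then $\G(r,A)$ is birational to the product of $\G(d,A)$ and an affine space if and only if the action on $\G(r,A)$ is generically free.

ii) Let $0<r'<n$, with $r'(n-r')\le r(n-r)$. Suppose that the actions on $\G(r,A)$ and $\G(r',A)$ are generically free. The following are equivalent.

\quad a) $\G(r,A)$ is birational to $\G(r',A)\times\A^q$ for some $q$.

\quad b) $\G(r,A)\times\A^{q}$ is birational to $\G(r',A)\times\A^{q'}$ for some $q,q'$.

\quad c) $\gcd(r',e)=d$.
\end{thm}
\begin{proof}
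We start with ii). Assume c). If $d=s$ and $n=2s$, then $r=r'$. Otherwise both marked fields are $\succeq[Z(S,d)]$, by Proposition \ref{normal}. So a) follows from (P3) and (P1). Clearly a) implies b).

Assume b), and put $\Gamma=\GL_1(M_r(K)\times A)$. The tautological bundle of $\G(r',A)$ pulls back to a $\Gamma$-equivariant bundle, of rank $r'$ and weight one, on an open subset of the representation $\Hom(K^r,A)\times\A^q$. By homotopy invariance and localization \cite{T}, the Grothendieck group of equivariant coherent sheaves on this open subset is generated by the representations of $\Gamma$. This is compatible with weights, since the scalars act trivially on the base. So $r'$ is an integral combination of dimensions of representations of weight one. By Lemma \ref{weight}, it is divisible by $e(M_r(K)\times A)=d$. Exchanging $r$ and $r'$ gives c).

For i), the action on $\G(d,A)$ is generically free by Lemma \ref{small}, which gives necessity. For sufficiency apply ii) with $r'=d$, noting that $d\le r\le n-d$.
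\end{proof}

\section{Some applications of Theorem \ref{main}}

\begin{coro}
The conclusion of Florence's theorem holds for every algebra satisfying $(**)$, and for every separable algebra. In both cases $\gcd(r,n)$ may be replaced by $\gcd(r,e)$.
\end{coro}
\begin{proof}
Since $e\mid n$, the integers $r$, $\gcd(r,n)$ and $\gcd(r,e)$ have the same gcd with $e$. Apply Theorem \ref{main} ii), together with Lemma \ref{free} in the separable case. For a quaternion algebra and $r=2$ there is nothing to prove.
\end{proof}

\begin{rem}
Condition $(**)$ is strictly weaker than goodness. Suppose $\mathrm{char}\,K\ne2$, and let $V$ be a non-degenerate quadratic space of dimension at least $7$. Let $A=K\oplus V\oplus K\omega$, with $vv'=(v,v')\omega$ and $V\omega=\omega^2=0$. Two general subspaces of dimension $3$ have a product of dimension at most $6$, so $(*)$ fails. On the other hand, a general proper subspace $E\ni1$ does not contain $\omega$, and $E\cap J$ projects onto a non-degenerate subspace of $V$. So its stabilizer algebra is $K$, and $(**)$ holds.
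\end{rem}

\begin{coro}\label{rat}
If the action on $\G(r,A)$ is generically free and $\gcd(r,e)=1$, then the quotient $\G(r,A)/\PGL_1(A)$ is $K$-rational.
\end{coro}
\begin{proof}
The group $\PGL_1(A)$ is an open orbit in $\G(1,A)$. Apply Theorem \ref{main} i).
\end{proof}

\begin{coro}
Let $2\le r\le n-2$. Twist the moduli space of $n$ ordered points of $\mathbb P^{r-1}$, up to projective equivalence, by a Galois action that permutes the points with orbits of lengths $n_1,\dots,n_k$. If $\gcd(r,n_1,\dots,n_k)=1$, the resulting variety is $K$-rational.
\end{coro}
\begin{proof}
Let $A$ be the \'etale algebra of the Galois action, so that $e=\gcd(n_1,\dots,n_k)$. By the Gelfand--MacPherson correspondence, the variety is birational to $\G(r,A)/\PGL_1(A)$; compare \cite{FR,HTZ}. Apply Lemma \ref{free} and Corollary \ref{rat}.
\end{proof}

The case $\gcd(r,n)=1$ follows from \cite[Corollaire 3.4]{F}; see also \cite{FR} for $r=2$. For $r=2$ and an orbit of odd length, Hassett, Tschinkel and Zhang \cite{HTZ} show that the product with $\mathbb P^1$ is rational, and they prove rationality in several further situations.

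\end{document}
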